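\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Maximum of Dyson Brownian motion with arbitrary initial and final positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We show that the maximum of GUE Dyson's Brownian motion, started from any configuration, is equal in law to an explicit function of two Gaussian matrices. The equality holds jointly with the final positions of all the particles, and so covers non-colliding bridges with arbitrary endpoints, arbitrary drifts and several times. We also extend to every starting configuration the relation between the maximum and the non-colliding systems with a wall.
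\end{abstract}

\section{Introduction and Results}\label{intro}

Let $H$ be a Brownian motion on the $n\times n$ Hermitian matrices, with $H(t)$ having density proportional to $\exp(-\tr H^2/2t)$, and let $A$ be a fixed Hermitian matrix. The eigenvalues $X_1(t)\le\dots\le X_n(t)$ of
\[
 W(t)=A+H(t)
\]
form Dyson's Brownian motion $X$, started from the spectrum of $A$ \cite{Dyson}. It is the Doob transform, by $\Delta(x)=\prod_{i<j}(x_j-x_i)$, of $n$ Brownian motions killed at their first collision \cite{Grabiner}.

There are two analogous systems of $m$ particles on the half-line \cite{Grabiner,KT}. In Dyson's Brownian motion of type $C$, written $X^{(C)}$, the wall at the origin absorbs and the harmonic function is $\prod_i x_i\prod_{i<j}(x_j^2-x_i^2)$. In that of type $D$, written $X^{(D)}$, the wall reflects and the harmonic function is $\prod_{i<j}(x_j^2-x_i^2)$. We always start these two systems from the origin. Borodin, Ferrari, Pr\"ahofer, Sasamoto and Warren \cite{BFPSW} proved that, if $A=0$, then for fixed $t$
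\begin{equation}\label{old}
 \sup_{0\le s\le t}X_n(s)\eqd
 \begin{cases}
  X^{(C)}_m(t), & n=2m,\\
  X^{(D)}_m(t), & n=2m-1.
 \end{cases}
\end{equation}
The right hand side is distributed as the norm of a real antisymmetric Gaussian matrix of size $n+1$. Thus a functional of the whole path is replaced by a function of one random matrix.

Further identities of this kind have been found since. Nguyen and Remenik \cite{NR} related the maximum of non-colliding bridges from $0$ to $0$ to the Laguerre orthogonal ensemble. FitzGerald and Warren \cite{FW} identified the all-time maximum under negative drifts with a point-to-line last passage time. Yalanda and Zalduendo \cite{YZ} studied the maximum of the bridges over a subinterval $[0,p]$, and found the antisymmetric ensemble in the limit $p\to0$. Fredholm determinant formulas for related maxima are given in \cite{LNR,Rahman}. In these results all the particles start, or all end, at a single point. For general endpoints the distribution function of the maximum is a ratio of Karlin--McGregor determinants, see \eqref{KM} below, but we know of no earlier random matrix model for it. Here we give one.

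Let $G$ be a Brownian motion on the complex symmetric $n\times n$ matrices, independent of $H$, with $G(t)$ having density proportional to $\exp(-2\tr GG^*/t)$. For $u\in\C^n$ write $A[u]=u^*Au$ for a Hermitian matrix $A$, and $G[u]=u^TGu$ for the symmetric matrix $G$. For Hermitian $A,B$ define
\begin{equation}\label{defM}
 \M(A,B,G)=\max_{u\in\C^n,\ |u|=1}\ \lambda_{\max}
 \begin{pmatrix} A[u] & \overline{G[u]}\\ G[u] & B[u]\end{pmatrix}.
\end{equation}

\begin{thm}\label{main}
For every $n$, every Hermitian matrix $A$ and every $t>0$,
\begin{equation}\label{maineq}
 \Bigl(X(t),\ \sup_{0\le s\le t}X_n(s)\Bigr)\eqd
 \Bigl(X(t),\ \M\bigl(A,W(t),G(t)\bigr)\Bigr).
\end{equation}
\end{thm}

Conditioning on $X(t)$ gives a model for the maximum of non-colliding Brownian bridges with arbitrary starting and ending points. One cannot condition on the whole final matrix: at the end of Section \ref{rest} we show that \eqref{maineq} becomes false if $X(t)$ is replaced by $W(t)$.

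The wall enters \eqref{maineq} in the following way. The positive eigenvalues of
$\bigl(\begin{smallmatrix}H&2\bar G\\ 2G&-\bar H\end{smallmatrix}\bigr)$
form Dyson's Brownian motion of type $C$ with $n$ particles \cite{KT}. The compression of this matrix to the span of $(u,0)$ and $(0,\bar u)$ has positive eigenvalue $R_u=(H[u]^2+4|G[u]|^2)^{1/2}$, a type $C$ system with one particle. Theorem \ref{main} gives
\begin{equation}\label{pitman}
 \sup_{0\le s\le t}X_n(s)\eqd\max_{|u|=1}\Bigl(A[u]+\tfrac12\bigl(H(t)[u]+R_u(t)\bigr)\Bigr).
\end{equation}
For $n=1$ this is the fixed time form of Pitman's $2M-X$ theorem \cite{Pitman}.

Because $X(t)$ appears on both sides of \eqref{maineq}, the identity can be iterated and reweighted.

\begin{cor}\label{cor}
{\rm (i)} For $0=t_0<t_1<\dots<t_k$,
\[
 \Bigl(X(t_i),\sup_{t_{i-1}\le s\le t_i}X_n(s)\Bigr)_{1\le i\le k}\eqd
 \Bigl(X(t_i),\M\bigl(W(t_{i-1}),W(t_i),G(t_i)-G(t_{i-1})\bigr)\Bigr)_{1\le i\le k}.
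\]
{\rm (ii)} For every Hermitian matrix $\Lambda$ and every $t>0$,
\[
 \sup_{0\le s\le t}\lambda_{\max}(H(s)+s\Lambda)\eqd\M\bigl(0,H(t)+t\Lambda,G(t)\bigr).
\]
{\rm (iii)} Let $X^{\rm br}_n$ be the highest of $n$ non-colliding Brownian bridges from $0$ to $0$ on $[0,1]$. For $0<p\le1$,
\[
 \sup_{0\le s\le p}X^{\rm br}_n(s)\eqd\sqrt p\ \M\bigl(0,\sqrt{1-p}\,H(1),G(1)\bigr).
\]
\end{cor}

Part (i) describes all finite dimensional distributions of the running maximum, jointly with $X$. In part (iii), $\M(0,0,G)$ is the largest singular value of $G$, and the eigenvalues of $4G(1)G(1)^*$ have the Laguerre orthogonal density, proportional to $\Delta(\lambda)e^{-\sum\lambda_i/2}$. So $p=1$ is the theorem of \cite{NR}. Letting $p\to0$ and using \eqref{old} gives the limit in \cite{YZ}, and (iii) provides a model for every $p$ in between.

The identity \eqref{old} also has an extension to general $A$ in which the systems of $m$ particles themselves appear. Let $z^n$ be $X^{(C)}(t)$ if $n=2m$ and $X^{(D)}(t)$ if $n=2m-1$, listed in decreasing order. Given $z^n$, choose $z^j\in\R_+^{\lceil j/2\rceil}$, $1\le j<n$, uniformly subject to
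\[
 z^{j+1}_1\ge z^j_1\ge z^{j+1}_2\ge z^j_2\ge\dots\ge0 .
\]
Independently, let $U$ be a Haar distributed unitary matrix, and let $\xi_k$ be the largest eigenvalue of the upper left $k\times k$ corner of $UAU^*$.

\begin{thm}\label{wall}
For every Hermitian matrix $A$ and every $t>0$,
\begin{equation}\label{walleq}
 \sup_{0\le s\le t}X_n(s)\eqd\max_{1\le k\le n}\bigl(\xi_k+z_1^{n+1-k}\bigr).
\end{equation}
\end{thm}

For $A=0$ the right hand side is $z^n_1$, and we recover \eqref{old}. Theorem \ref{wall} follows quickly from the intertwinings of \cite{Warren,AOW,BFPSW} and the time reversal of \cite{BFPSW}. It is proved in Section \ref{rest}, together with the corollary.

Theorem \ref{main} needs a different argument, based on a deformation of the variational problem \eqref{defM}. Fix distinct $a_1,\dots,a_n>0$ and put $D=\diag(a)$. Let $\V$ be the space of pairs $(B,V)$, where $B$ is Hermitian and $V=(V_{ij})_{1\le j\le i\le n}$ is a complex triangular array. Define the weight
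\begin{equation}\label{weight}
 w(B,V)=\exp\Bigl(\tr DB-\sum_{i\ge j}(a_i+a_j)|V_{ij}|^2\Bigr).
\end{equation}
For $b\in\R^n$, let $\Pb_{a,b}$ be the law of $(B,V)$ when $B=U\diag(b)U^*$ and $(U,V)$ has density proportional to $w$ with respect to Haar measure times Lebesgue measure. For $c\in(0,\infty)^n$ and $C=\diag(c)$, set
\begin{equation}\label{defQ}
\begin{aligned}
 Q_c(x)&=\sum_i\sqrt{c_i}\,V_{ii}x_i^2+\sum_{i>j}\sqrt{c_i+c_j}\,V_{ij}x_ix_j,\\
 \rho_c(B,V)&=\max_{x\in\C^n,\ |x|=1}\Bigl(\frac{|Q_c(x)|^2}{C[x]}-B[x]\Bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{deform}
The law of $\rho_c$ under $\Pb_{a,b}$ does not depend on $c$.
\end{prop}
\noindent
This is the main step, and it is proved in Section \ref{secdeform}. We find a rotation of $(B,V)$ about the maximizing vector which preserves $\rho_c$ and the measure. A half turn changes the sign of the derivative of $\rho_c$ in $c$, so this derivative has mean zero. The idea is borrowed from geometry, where deformations that keep all geodesics closed and of the same length preserve the volume \cite{Weinstein,APB}. No result from that theory is needed.

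\begin{prop}\label{limit}
Let $c^\varepsilon=(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$. As $\varepsilon\to0$, $\rho_{c^\varepsilon}$ converges pointwise to a function $\rho_0$, and for $0<b_1<\dots<b_n$
\begin{equation}\label{ratio}
 \Pb_{a,b}(\rho_0\le0)=\frac{\det\{2\sinh(a_ib_j)\}_{1\le i,j\le n}}{\det\{e^{a_ib_j}\}_{1\le i,j\le n}}.
\end{equation}
\end{prop}
\noindent
The proof is in Section \ref{seclimit}. In the limit, the event $\rho_0\le0$ says that an interlacing array of eigenvalues stays to the right of a wall. The variable $\rho_0$ is a matrix analogue of the point-to-line passage time of \cite{FW}, in which the rates $a_i+a_j$ also appear.

\begin{proof}[Proof of Theorem \ref{main}]
By scaling we take $t=1$. Both sides of \eqref{maineq} depend continuously on $A$, and the laws of $H$ and $G$ are invariant under $H\mapsto U^*HU$ and $G\mapsto U^TGU$. So we may assume $A=\diag(x)$ with $x_1<\dots<x_n$.

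Condition on $X(1)=y$. Both the supremum and $\M$ are at least $\max(x_n,y_n)$. Fix $r>\max(x_n,y_n)$, and put $a_i=r-x_i$ and $b_j=r-y_{n+1-j}$. With $\phi$ the standard normal density, the Karlin--McGregor formula \cite{KMcG} for Brownian motion killed at $r$ gives
\begin{equation}\label{KM}
 \Pb\Bigl(\sup_{0\le s\le1}X_n(s)<r\Bigm|X(1)=y\Bigr)
 =\frac{\det\{\phi(a_i-b_j)-\phi(a_i+b_j)\}}{\det\{\phi(a_i-b_j)\}}.
\end{equation}
This is the right hand side of \eqref{ratio}, and it is continuous in $r$.

Given $X(1)=y$, the matrix $B=rI-W(1)$ has spectrum $b$. Its density on the conjugacy class is proportional to $\exp(-\frac12\tr(B-D)^2)$, hence to $\exp(\tr DB)$. So $B$ has the same law as under $\Pb_{a,b}$. The form $G(1)[u]$ is independent of $B$. Its coefficients are independent centred complex Gaussians, of variance $1/2$ for $u_i^2$ and $1$ for $u_iu_j$, $i>j$. The same is true of $Q_a(u)$ under $\Pb_{a,b}$. Finally, $\M\le r$ if and only if $|G(1)[u]|^2\le D[u]B[u]$ for all $u$. Therefore
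\[
 \Pb\bigl(\M(A,W(1),G(1))\le r\bigm|X(1)=y\bigr)=\Pb_{a,b}(\rho_a\le0).
\]
By Propositions \ref{deform} and \ref{limit}, $\rho_a$ has the law of $\rho_0$, and this probability equals \eqref{KM}.
\end{proof}

\section{Proof of proposition \ref{deform}}\label{secdeform}

For $n=1$ the function $\rho_c$ does not involve $c$, so let $n\ge2$. For the moment we fix $c$ and write $Q=Q_c$. The number $\rho_c$ is the maximum of the smooth function
\[
 f(x)=\frac{|Q(x)|^2}{|x|^2\,C[x]}-\frac{B[x]}{|x|^2}
\]
on the projective space $\C P^{n-1}$. We represent points of this space by unit vectors $u$, and its tangent space at $u$ by $u^\perp$.

Give the triangular arrays the inner product $\langle V,V'\rangle=\sum\bar V_{ij}V'_{ij}$, and define the array $E_u$ by requiring $\langle E_u,V\rangle=Q(u)/\sqrt{C[u]}$ for all $V$. The coefficients in \eqref{defQ} are chosen because
\[
 \sum_ic_i\bar u_i^2x_i^2+\sum_{i>j}(c_i+c_j)\bar u_i\bar u_jx_ix_j=(u^*x)(u^*Cx).
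\]
This shows that the quadratic form associated with $V=E_u$ is $(u^*x)(u^*Cx)/\sqrt{C[u]}$, and that
\begin{equation}\label{unit}
 \langle E_u,E_u\rangle=1\qquad\text{for every }c.
\end{equation}

For $\theta\in\R$ let $R_\theta=I+(e^{i\theta}-1)uu^*$, and define the rotation about $u$ by
\begin{equation}\label{rot}
 T_\theta(B,V)=\bigl(R_\theta^*BR_\theta,\ V+(e^{i\theta}-1)\langle E_u,V\rangle E_u\bigr).
\end{equation}
These maps form a one-parameter group, which does not depend on the phase of $u$. They act unitarily on $V$, preserve the spectrum of $B$ and the value $f(u)$, and replace $Q(x)$ by
\begin{equation}\label{rotQ}
 Q(x)+(e^{i\theta}-1)\,Q(u)\,\frac{(u^*x)(u^*Cx)}{C[u]}.
\end{equation}
Let $\V_u$ be the set of $(B,V)$ for which $u$ is a critical point of $f$ and $Q(u)\ne0$.

\begin{lem}\label{inv}
The map $T_\theta$ sends $\V_u$ to itself. On $\V_u$ it preserves
\begin{itemize}
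\item[{\rm (a)}] the determinant of the Hessian of $f$ at $u$,
\item[{\rm (b)}] the property that $u$ is a global maximizer of $f$,
\item[{\rm (c)}] the weight $w$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{inv}]
Suppose $\zeta=Q(u)\ne0$. Put $\tilde B=B+f(u)I$, $p=C[u]$ and $k=\tilde B[u]$. Then $pk=|\zeta|^2$, so $k>0$. We have
\begin{equation}\label{fq}
 f(x)-f(u)=-\frac{q(x)}{|x|^2C[x]},\qquad q(x)=C[x]\tilde B[x]-|Q(x)|^2 .
\end{equation}
Introduce the linear forms $\alpha(x)=u^*Cx/p$ and $\gamma(x)=u^*\tilde Bx/k$, both equal to $1$ at $u$, and the reduced forms
\[
 C_0(x)=C[x]-p|\alpha(x)|^2,\quad
 B_0(x)=\tilde B[x]-k|\gamma(x)|^2,\quad
 Q_0(x)=Q(x)-\zeta\alpha(x)\gamma(x).
\]
The Hermitian forms $C_0$ and $B_0$ depend only on $x$ modulo $\C u$, and $C_0(x)>0$ for $x\notin\C u$. Since $q$ is real and $q(u)=0$, the point $u$ is critical for $f$ if and only if the holomorphic derivative of $q$ vanishes there, that is,
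\begin{equation}\label{crit}
 \bar\zeta\,dQ_u(y)=k\,u^*Cy+p\,u^*\tilde By\qquad\text{for all }y\in\C^n .
\end{equation}
This reads $dQ_u=\zeta(\alpha+\gamma)$. Equivalently, $Q_0$ depends only on $x$ modulo $\C u$.

Now apply $T_\theta$. The quantities $p,k,\alpha,C_0$ do not change. The number $\zeta$ becomes $e^{i\theta}\zeta$, and $\gamma(x)$ becomes
\[
 e^{-i\theta}\gamma(R_\theta x)=e^{-i\theta}\bigl(\gamma(x)+(e^{i\theta}-1)u^*x\bigr).
\]
Hence $B_0(x)$ becomes $B_0(R_\theta x)=B_0(x)$. By \eqref{rotQ}, both $Q$ and $\zeta\alpha\gamma$ change by $(e^{i\theta}-1)\zeta\alpha(x)u^*x$, so $Q_0$ is unchanged. Thus \emph{all three reduced forms are invariant}. In particular $T_\theta$ sends $\V_u$ to itself.

From now on let $(B,V)\in\V_u$. Expanding the definition of $q$ gives
\begin{equation}\label{qred}
 q=pB_0|\alpha|^2+kC_0|\gamma|^2-2\re\bigl(\zeta\alpha\gamma\,\overline{Q_0}\bigr)+B_0C_0-|Q_0|^2 .
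\end{equation}

(a) For small $z\in u^\perp$,
\[
 q(u+z)=pB_0(z)+kC_0(z)-2\re\bigl(\bar\zeta Q_0(z)\bigr)+O(|z|^3).
\]
Replacing $\zeta$ by $e^{i\theta}\zeta$ composes the quadratic part with the isometry $z\mapsto e^{-i\theta/2}z$. By \eqref{fq}, the Hessian determinant of $f$ is unchanged.

(b) The point $u$ is a global maximizer exactly when $q\ge0$ on $\C^n$. It suffices to show that this is equivalent to the invariant condition
\begin{equation}\label{reduced}
 |Q_0(x)|^2\le B_0(x)C_0(x)\qquad\text{for all }x .
\end{equation}
If \eqref{reduced} holds, then $B_0\ge0$, and $q\ge0$ follows from \eqref{qred}, the relation $pk=|\zeta|^2$ and the inequality of arithmetic and geometric means.

Conversely, suppose $q\ge0$. Then $\tilde B\ge0$, and so $B_0\ge0$. Consider a line $x+\C u$ with $x\notin\C u$. On this line $B_0,C_0,Q_0$ and $\delta=\gamma-\alpha$ are constant, while $\alpha$ takes every complex value. Put
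\[
 \sigma=\sqrt{B_0C_0},\qquad \kappa=\sqrt{pB_0/(kC_0)},
\]
so that $pB_0=\kappa^2kC_0=\kappa|\zeta|\sigma$. Choose $\omega$ with $|\omega|=1$ and $\zeta\omega\overline{Q_0}=|\zeta Q_0|$. If $\kappa\ne1$, the real-linear map $\alpha\mapsto\alpha-\kappa\omega\bar\alpha$ is invertible, so the line contains a point where $\gamma=\alpha+\delta=\kappa\omega\bar\alpha$. At that point
\[
 q=(\sigma-|Q_0|)\bigl(2\kappa|\zeta||\alpha|^2+\sigma+|Q_0|\bigr).
\]
If $\kappa=1$, take $\alpha=\tau\omega^{1/2}$ with $\tau\to+\infty$. Then $q/\tau^2\to2|\zeta|(\sigma-|Q_0|)$. In both cases $q\ge0$ forces $|Q_0|\le\sigma$. This proves \eqref{reduced}, which is trivial for $x\in\C u$.

(c) By the group property it is enough to differentiate at $\theta=0$. The derivative of $B$ is $i(Buu^*-uu^*B)$, so
\[
 \frac{d}{d\theta}\tr DB=2\im(u^*BDu).
\]
The derivative of $V$ is $i\zeta p^{-1/2}E_u$. The inner product of $E_u$ with the array $((a_i+a_j)V_{ij})$ is $p^{-1/2}dQ_u(Du)$. Using \eqref{crit}, we get
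\[
 \frac{d}{d\theta}\sum_{i\ge j}(a_i+a_j)|V_{ij}|^2
 =\frac2p\im\bigl(\bar\zeta\,dQ_u(Du)\bigr)
 =\frac2p\im\bigl(k\,u^*CDu+p\,u^*\tilde BDu\bigr).
\]
As $C$ and $D$ are real diagonal matrices, $u^*CDu$ and $u^*Du$ are real. So this also equals $2\im(u^*BDu)$, and the two derivatives cancel in \eqref{weight}.
\end{proof}

The next lemma is a Kac--Rice formula for the maximizer. For given $u$, write
\[
 B=B^\parallel+\beta u^*+u\beta^*,
\]
where $B^\parallel$ is Hermitian and commutes with $uu^*$, and $\beta\in u^\perp$. The gradient of $f$ at $u$ is $-2\beta$ plus a smooth function of $V$. Hence $u$ is critical for exactly one value of $\beta$, and $(B^\parallel,V)$ are coordinates on $\V_u$. In these coordinates $T_\theta$ fixes $B^\parallel$ and acts unitarily on $V$. It therefore preserves Lebesgue measure $dB^\parallel dV$. Let $\V_u^{\max}\subset\V_u$ be the subset on which $u$ is a global maximizer.

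\begin{lem}\label{KR}
For Lebesgue almost every $(B,V)$ the function $f$ has a unique maximizer $u_*\in\C P^{n-1}$. For every measurable $F$ for which the left hand side converges absolutely,
\begin{equation}\label{KReq}
 \int_\V F(u_*,B,V)\,dB\,dV
 =K_n\int_{\C P^{n-1}}du\int_{\V_u^{\max}}F(u,B,V)\,|\det\Hess f(u)|\,dB^\parallel dV,
\end{equation}
where $du$ is the Riemannian volume and $K_n$ is a constant.
\end{lem}

\begin{proof}[Proof of Lemma \ref{KR}]
For fixed $V$, the function $\rho_c$ is convex in $B$, hence differentiable almost everywhere. Every maximizer $u$ gives a subgradient $-uu^*$. So the maximizer is unique at each point of differentiability.

The triples $(u,B,V)$ with $u$ critical form a smooth manifold, of the same dimension as $\V$, parametrized by $(u,B^\parallel,V)$. We compute the Jacobian of its projection onto $\V$ at a point with $u=u_0$. For this we may use the decomposition of $B$ relative to the fixed vector $u_0$, since that change of coordinates keeps $u$ and is the identity on the fibre over $u_0$. By the implicit function theorem the manifold is locally a graph $\beta=\beta(u,B^\parallel,V)$, with $\partial\beta/\partial u=\frac12\Hess f(u_0)$ at the given point. The Jacobian is therefore a constant multiple of $|\det\Hess f(u_0)|$.

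Now apply the area formula to $F$ times the indicator that $u$ is a global maximizer. For each $u$ the set $\{Q(u)=0\}$ is null for $dV$ and can be discarded. This gives \eqref{KReq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Let $c(s)$ be a smooth path in $(0,\infty)^n$. Let $g$ be a smooth compactly supported function on $\R$, and let $h(B)$ be a continuous compactly supported function of the spectrum of $B$. Consider
\[
 \mathcal I(s)=\int_\V g(\rho_{c(s)})\,h\,w\,dB\,dV .
\]
Locally in $s$, the function $\rho_{c(s)}$ is Lipschitz in $s$ with constant $O(\langle V,V\rangle)$. Where the maximizer is unique it is differentiable in $s$, with derivative $(\partial_sf)(u_*)$. By dominated convergence,
\[
 \mathcal I'(s)=\int_\V g'(f(u_*))\,(\partial_sf)(u_*)\,h\,w\,dB\,dV .
\]

For a fixed unit vector $u$, write $V=\ell E_u+V^\perp$ with $\ell=\langle E_u,V\rangle$. Then $f(u)=|\ell|^2-B[u]$. Differentiating \eqref{unit} gives $\re\langle\partial_sE_u,E_u\rangle=0$, and so
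\[
 (\partial_sf)(u)=2\re\bigl(\bar\ell\,\langle\partial_sE_u,V\rangle\bigr)
 =2\re\bigl(\bar\ell\,\langle\partial_sE_u,V^\perp\rangle\bigr).
\]
The half turn $T_\pi$ changes the sign of $\ell$ and fixes $V^\perp$. Hence it changes the sign of $(\partial_sf)(u)$. It preserves $f(u)$, $h$ and $dB^\parallel dV$, and by Lemma \ref{inv} also $\V_u^{\max}$, $w$ and the Hessian determinant. When $\mathcal I'(s)$ is rewritten by \eqref{KReq}, the inner integral therefore vanishes. Thus $\mathcal I$ is constant.

By Weyl's integration formula, the measure $w\,dB\,dV$ is an integral of the measures $\Pb_{a,b}$ against a density that is positive on $\{b_1<\dots<b_n\}$. Since $h$ is arbitrary, any two values of $c$ give the same expectation of $g(\rho_c)$ under $\Pb_{a,b}$ for almost every $b$. These expectations are continuous in $b$, so they agree for every $b$.
\end{proof}

\section{Proof of proposition \ref{limit}}\label{seclimit}

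Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, let $F_k$ be the span of $e_k,\dots,e_n$, and put $v_j=\sum_{i\ge j}\bar V_{ij}e_i\in F_j$.

\begin{lem}\label{deg}
For every $(B,V)$,
\begin{equation}\label{rho0}
 \lim_{\varepsilon\to0}\rho_{c^\varepsilon}=\rho_0:=\max_{1\le k\le n}\ \max_{x\in F_k,\ |x|=1}
 \Bigl(\sum_{j\le k}|v_j^*x|^2-B[x]\Bigr).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{deg}]
Take $c=c^\varepsilon$. To a unit vector $x$ associate the unit vector $y=C^{1/2}x/\sqrt{C[x]}$. Since $c_i/c_j\to0$ for $i>j$, we have, uniformly in $x$,
\[
 f(x)=\Phi(x,y)+o(1),\qquad \Phi(x,y)=\Bigl|\sum_jy_j\,v_j^*x\Bigr|^2-B[x].
\]
Let $\Sigma_k$ be the set of pairs of unit vectors with $x\in F_k$ and $y$ in the span of $e_1,\dots,e_k$. By the Cauchy--Schwarz inequality, $\rho_0$ is the maximum of $\Phi$ over $\bigcup_k\Sigma_k$.

For $i<j$ we have $|x_iy_j|=\sqrt{c_j/c_i}\,|y_ix_j|\le\sqrt\varepsilon$. So every limit point of associated pairs lies in some $\Sigma_k$: take for $k$ the first index with $x_k\ne0$. This gives $\limsup\rho_{c^\varepsilon}\le\rho_0$.

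Conversely, let $(x,y)\in\Sigma_k$ with $x_k,y_k>0$. Put $x_i^\varepsilon=x_i$ for $i\ge k$, and $x_i^\varepsilon=(x_k/y_k)\sqrt{c_k/c_i}\,y_i$ for $i<k$. Then $x^\varepsilon\to x$ and $c_k^{-1/2}C^{1/2}x^\varepsilon\to(x_k/y_k)y$. Hence $\liminf\rho_{c^\varepsilon}\ge\Phi(x,y)$. Up to phases of $x$ and $y$, which do not affect $\Phi$, such pairs are dense in $\Sigma_k$.
\end{proof}

Thus $\rho_0\le0$ if and only if, for every $k$, the compression of $B-\sum_{j\le k}v_jv_j^*$ to $F_k$ is nonnegative. These matrices are obtained by alternately subtracting a matrix of rank one and deleting a row and a column. We use three classical facts, see \cite{Baryshnikov,Forrester}. Eigenvalues are listed in increasing order, and $N_n=\prod_{k<n}k!$.
\begin{itemize}
\item If $B$ has simple spectrum $b$, the image of the measure $\pi^{-n}dv$ on $\C^n$ under the map from $v$ to the spectrum $\lambda$ of $B-vv^*$ has density $\Delta(\lambda)/\Delta(b)$ on $\lambda_1\le b_1\le\lambda_2\le\dots\le\lambda_n\le b_n$.
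\item If a matrix is uniformly distributed among the Hermitian matrices with simple spectrum $\lambda$, its compression to $F_2$ is unitarily invariant. The spectrum $\nu$ of the compression has density $(n-1)!\,\Delta(\nu)/\Delta(\lambda)$ on $\lambda_1\le\nu_1\le\dots\le\nu_{n-1}\le\lambda_n$.
\item The Harish-Chandra--Itzykson--Zuber formula states that
\[
 \int e^{\tr DU\diag(b)U^*}dU=N_n\,\frac{\det\{e^{a_ib_j}\}}{\Delta(a)\Delta(b)} .
\]
\end{itemize}

\begin{proof}[Proof of Proposition \ref{limit}]
With $B=U\diag(b)U^*$, define
\[
 S_n(a,b)=\frac{\Delta(b)}{N_n}\int\mathbf 1_{\{\rho_0\le0\}}\,w(B,V)\,dU\prod_{i\ge j}\frac{dV_{ij}}{\pi}.
\]
The third fact evaluates the same integral without the indicator, so
\begin{equation}\label{PS}
 \Pb_{a,b}(\rho_0\le0)=S_n(a,b)\,\frac{\Delta(a)\prod_{i\ge j}(a_i+a_j)}{\det\{e^{a_ib_j}\}} .
\end{equation}
Writing $s_i(x)=\sinh(a_ix)/a_i$, it remains to show that
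\begin{equation}\label{Sn}
 S_n(a,b)=\frac{\det\{s_i(b_j)\}_{1\le i,j\le n}}{\prod_{i<j}(a_j^2-a_i^2)} .
\end{equation}

Let $\lambda$ be the spectrum of $B-v_1v_1^*$. Let $B'$ be the compression of this matrix to $F_2$, with spectrum $\nu$. Put $a'=(a_2,\dots,a_n)$, and write $|\lambda|=\sum_i\lambda_i$. Then
\begin{align*}
 \tr DB-\sum_i(a_i+a_1)|V_{i1}|^2
 &=\tr D(B-v_1v_1^*)-a_1v_1^*v_1\\
 &=\tr(\diag(a')B')+a_1(2|\lambda|-|\nu|-|b|).
\end{align*}
The event $\rho_0\le0$ consists of the condition $\lambda_1\ge0$ and the corresponding event of size $n-1$ for $B',v_2,\dots,v_n$. The image of $dU\,dv_1$ under $B-v_1v_1^*$ is invariant under unitary conjugation. The first two facts therefore give
\begin{equation}\label{rec}
 S_n(a,b)=\int d\lambda\int d\nu\ e^{a_1(2|\lambda|-|\nu|-|b|)}\,S_{n-1}(a',\nu),\qquad S_0=1,
\end{equation}
where $\lambda_j\in[b_{j-1},b_j]$ with $b_0=0$, and $\nu_j\in[\lambda_j,\lambda_{j+1}]$.

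This is the continuous form of the branching rule for symplectic characters, and we check by induction that \eqref{Sn} solves it. Put $\psi_i(x)=e^{-a_1x}(s_i'(x)+a_1s_i(x))$. Then
\[
 \psi_1=1,\qquad \psi_i'(x)=(a_i^2-a_1^2)e^{-a_1x}s_i(x),\qquad e^{2a_1x}\psi_i(x)=\bigl(e^{a_1x}s_i(x)\bigr)' .
\]
By the induction hypothesis and the first two relations,
\[
 \int e^{-a_1|\nu|}S_{n-1}(a',\nu)\,d\nu=\frac{\det\{\psi_i(\lambda_j)\}_{1\le i,j\le n}}{\prod_{i<j}(a_j^2-a_i^2)} .
\]
By the third relation and $s_i(0)=0$,
\[
 \int e^{2a_1|\lambda|}\det\{\psi_i(\lambda_j)\}\,d\lambda=e^{a_1|b|}\det\{s_i(b_j)\}.
\]
Substituting these into \eqref{rec} gives \eqref{Sn}, and then \eqref{PS} gives \eqref{ratio}.
\end{proof}

\section{Proofs of corollary \ref{cor} and theorem \ref{wall}}\label{rest}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Condition on $H$ and $G$ up to time $t_{i-1}$, and apply Theorem \ref{main} with $A$ replaced by $W(t_{i-1})$. The $i$th pairs on the two sides have the same conditional law. This law depends only on $X(t_{i-1})$, because $X$ is a Markov process. So the two sequences are Markov chains with the same starting point and the same transition kernels.

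(ii) Take $A=0$. Adding the drift multiplies the law of $H$ on $[0,t]$ by $\exp(\tr\Lambda H(t)-\frac t2\tr\Lambda^2)$. Both the supremum and $\M(0,H(t),G(t))$ are invariant under $(H,G)\mapsto(U^*HU,U^TGU)$, and so is the law of $(H,G)$. We may therefore replace the density by its average over $U$. This average is a function of $X(t)$, so \eqref{maineq} applies.

(iii) The non-colliding bridges are the eigenvalues of a Hermitian Brownian bridge from $0$ to $0$. For $p<1$, the law of this bridge on $[0,p]$ has a density with respect to that of $H$ which is a function of $\tr H(p)^2$. Its value at time $p$ is distributed as $\sqrt{p(1-p)}\,H(1)$. The claim follows from \eqref{maineq} and the homogeneity of $\M$. The case $p=1$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Both sides of \eqref{walleq} are continuous in $A$, so we assume that $A$ has simple spectrum. The eigenvalues of the corners of $UAU^*$ then form a uniformly distributed Gelfand--Tsetlin pattern whose top row is that spectrum \cite{Baryshnikov}. Let $\beta_1,\dots,\beta_n$ be standard Brownian motions, independent of each other and of $U$. Put $Z_1=\xi_1+\beta_1$ and
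\[
 Z_j(s)=\max\Bigl(\xi_j+\beta_j(s),\ \sup_{0\le s'\le s}\bigl(Z_{j-1}(s')+\beta_j(s)-\beta_j(s')\bigr)\Bigr),\qquad 2\le j\le n .
\]
This is the right edge of Warren's interlacing Brownian motions started from the uniform pattern. With that initial law the top row evolves as Dyson's Brownian motion, see \cite{Warren} and \cite[Section 3]{AOW}. Hence $Z_n$ and $X_n$ have the same law as processes.

Iterating the recursion gives
\begin{equation}\label{lpp}
 \sup_{0\le s\le t}Z_n(s)=\max_{1\le k\le n}\Bigl(\xi_k+\sup_{0=s_{k-1}\le s_k\le\dots\le s_n\le t}\ \sum_{i=k}^n\bigl(\beta_i(s_i)-\beta_i(s_{i-1})\bigr)\Bigr).
\end{equation}
The processes $\tilde\beta_j(s)=\beta_{n+1-j}(t)-\beta_{n+1-j}(t-s)$ are independent Brownian motions on $[0,t]$. In terms of them, the inner supremum in \eqref{lpp} is $Y_{n+1-k}(t)$, where
\[
 Y_j(t)=\sup_{0\le s_0\le\dots\le s_j=t}\ \sum_{i=1}^j\bigl(\tilde\beta_i(s_i)-\tilde\beta_i(s_{i-1})\bigr).
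\]
This is the system of reflected Brownian motions with a wall of \cite{BFPSW}, started from the origin; the vector form of the time reversal appears in \cite{FW}. The intertwining \cite[Proposition 6]{BFPSW}, applied at the origin, states that $(Y_1(t),\dots,Y_n(t))$ has the law of $(z^1_1,\dots,z^n_1)$. As $Y(t)$ is independent of $\xi$, this proves \eqref{walleq}.
\end{proof}

We end by showing that $X(t)$ cannot be replaced by $W(t)$ in Theorem \ref{main}, already for $n=2$. For positive definite $A,B$, let $\mathcal K(A,B)$ be the set of complex symmetric $G$ with $|G[u]|^2\le A[u]B[u]$ for all $u$.

The probability that $G(t)\in\mathcal K(I,B)$ depends only on the spectrum $b$ of $B$. By Propositions \ref{deform} and \ref{limit}, it is the limit of \eqref{ratio} as $a\to(1,1)$, with $b/t$ in place of $b$. As $t\to\infty$ this is asymptotic to $\frac43t^{-3}b_1b_2(b_1+b_2)$. So the volume of $\mathcal K(I,B)$ is proportional to $\det B\tr B$, and the substitution $u\mapsto A^{-1/2}u$ gives
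\begin{equation}\label{vol}
 \operatorname{vol}\mathcal K(A,B)=\text{const}\cdot\det A\,\det B\,(\tr A\tr B-\tr AB).
\end{equation}

Suppose that the stronger identity held for all $A$ and $t$. Then
\[
 k_t(A,B)=(2\pi t)^{-2}e^{-\tr(A-B)^2/2t}\,\Pb\bigl(G(t)\in\mathcal K(A,B)\bigr)
\]
would be the transition density of Hermitian Brownian motion killed on leaving the positive definite cone. The functions $t^5k_{t+s}(A,B)$ would solve the heat equation in $(s,A)$. As $t\to\infty$ they converge locally uniformly to a positive multiple of \eqref{vol}, which would therefore be harmonic in $A$. Write $A=x_0I+x\cdot\sigma$ and $B=y_0I+y\cdot\sigma$ in terms of the Pauli matrices. For fixed $B$, \eqref{vol} is a multiple of $(x_0^2-|x|^2)(x_0y_0-x\cdot y)$, whose Laplacian is $8\,x\cdot y$. This does not vanish identically unless $B$ is scalar, a contradiction.

\end{document}
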